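\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ZO}{\mathcal{ZO}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\Hom}{\mathcal{H}om}
\newcommand{\ua}{{\underline a}}
\newcommand{\ub}{{\underline b}}
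\newcommand{\uk}{{\underline k}}
\newcommand{\un}{{\underline n}}
\newcommand{\dd}[1]{\partial^{\langle #1\rangle}}

\title{A short proof of the Simpson correspondence of higher level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\section*{Introduction}

Ogus and Vologodsky showed in \cite{OV} that a lifting of Frobenius modulo $p^2$ gives an equivalence between Higgs modules and modules with integrable connection, both subject to a nilpotence condition.
Gros, Le Stum and Quir\'os \cite{GLQ} carried this over to Berthelot's ring $\cD$ of differential operators of level $m$.
Their main result, Theorem 4.13, attaches to a strong lifting of the iterated Frobenius $X \to X'$ two isomorphisms, the second one dual to the first:
$$
\gamma : \cO_{X\times_{X'}X} \otimes_{\cO_{X'}} \Gamma_\bullet\Omega^1_{X'} \simeq \cP,
\qquad
\rho : \widehat\cD \simeq \End_{\widehat\cZ}(\widehat\ZO).
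$$
Here $\cP$ is the divided power envelope of level $m$ of the diagonal, $\cZ$ is the center of $\cD$, and $\ZO$ is the centralizer of $\cO_X$.
We give a short proof of this theorem, with the same maps, for every $p$, every $m$ and every base.

The idea is that it is enough to know $\rho$ to first order.
Locally, $\rho(Q)$ is a power series in variables $\xi_1, \ldots, \xi_r$ whose coefficients are endomorphisms of $\cO_X$.
Its constant term is the usual action of $Q$ on functions.
The kernel of this action is generated by central operators $\theta_i$, and $\rho(\theta_i) = \xi_i + \cdots$.
Any ring homomorphism with these properties becomes bijective after completion.
The rest follows: $\gamma$ is bijective by transposition, the center is read off from a matrix algebra, and the $p^m$-curvature is the inverse of the linear term of $\rho$.

Let us compare with earlier proofs.
In \cite{GLQ}, the $p^m$-curvature is built first, from a level $m$ version of a theorem of Mochizuki and Berthelot's description of the center.
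Then $\gamma$ is shown to be bijective by a comparison of bases, which involves all the divided powers of the divided Frobenius.
Ohkawa \cite{Ohkawa} gave a simpler proof, valid also for log schemes (see also \cite{Fersi}).
Like the proof in \cite{OV}, it rests on the theorem that $\cD$ is an Azumaya algebra (\cite{BMR}, \cite{Kaneda}).
In level zero, there is also an approach through the gerbe structure of the de Rham stack (\cite{Bhatt}, \cite{Terentiuk}).
We use neither the Azumaya property, nor Mochizuki's theorem, nor any prior knowledge of the center, and we compute no divided power of the divided Frobenius.
Beyond the definitions, our input on $\cD$ is the formula for the product of two basis elements.

Several ingredients are borrowed.
The maps $\gamma$ and $\rho$ come from \cite{GLQ}, as does the reason why $\rho$ is multiplicative.
The descriptions of the center and of the kernel of the action, which we reprove, are due to Berthelot (\cite{Berthelot}, 2.2.6 and 2.2.7).
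That the map induced on the center is \'etale in level zero is in \cite{OV}, Proposition 2.5, and van der Put \cite{Put} already obtained splittings, for differential fields, by successive approximation from the usual action.
Lemma \ref{series} is a case of the classical graded criterion for bijectivity (\cite{Bourbaki}, III, \S 2).
Our contribution is to apply this criterion to the whole ring $\cD$ and to deduce the other statements from it.

Section \ref{ops} deals with the action of $\cD$ on functions and section \ref{frob} with the divided Frobenius.
The theorem is proved in section \ref{split}, and the Simpson correspondence is derived in section \ref{higgs}.
Section \ref{comp}, on which these proofs do not depend, weakens the hypothesis on the lifting and settles a point left unchecked in \cite{GLQ}.

\section*{Conventions}

We fix a prime $p$ and $m \in \mathbf N$, and put $q = p^{m+1}$.
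Throughout, $X$ is smooth over a scheme $S$ of characteristic $p$, and $F : X \to X'$ is the $(m+1)$-fold relative Frobenius.
We omit $F_*$ and view $\cO_{X'}$ as the $\cO_S$-subalgebra of $\cO_X$ generated by the $q$-th powers.

``Locally'' means on an affine open subset with coordinates $t_1, \ldots, t_r$.
We write $t'_i$ for the corresponding coordinates on $X'$, and $\xi_i$ for the basis of $\cT_{X'}$ dual to the $\mathrm dt'_i$.
Multiindices are underlined, and $\ua < q$ means that all $a_i < q$.
The $t^{\ua}$ with $\ua < q$ form a basis of $\cO_X$ over $\cO_{X'}$.
Denoting by $(-)^\vee$ the dual for the left $\cO_X$-module structure, we set
$$
\cA = \cO_X \otimes_{\cO_{X'}} \cO_X = \cO_{X\times_{X'}X},
\qquad
\cE = \End_{\cO_{X'}}(\cO_X) = \cA^\vee.
$$
Finally, $\Gamma = \Gamma_\bullet\Omega^1_{X'}$ is the divided power algebra, $\cS = S^\bullet\cT_{X'}$ is the symmetric algebra, and $\widehat\cS$ is its completion along the augmentation ideal.
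The $\cO_{X'}$-dual of $\Gamma$ is $\widehat\cS$, with $\xi^{\uk}$ dual to $(\mathrm dt')^{[\uk]}$ (\cite{BO}, Proposition A.10).

\section{Differential operators of higher level}\label{ops}

We first list what we take from \cite{Berthelot}, sections 1.3--1.5, 2.1 and 2.2.
Let $\cP$ be the structure sheaf of the divided power envelope of level $m$ of the diagonal of $X/S$.
It is an $\cO_X$-algebra through the first projection, and the second projection gives a ring homomorphism $\epsilon : \cO_X \to \cP$.
Put $\Delta f = \epsilon(f) - f$ and $\tau_i = \Delta t_i$.
The following holds for a smooth scheme over any base on which $p$ is nilpotent, compatibly with base change.
\begin{itemize}
\item[(A)] The kernel of the augmentation $\cP \to \cO_X$ contains a divided power ideal $\cJ$, and both $x^{p^m}$ and $px$ lie in $\cJ$ for every $x$ in this kernel.

\item[(B)] Locally, $\cP$ is free on the $\tau^{\{\un\}} = \prod \tau_i^{\{n_i\}}$, where $\tau_i^{\{lp^m+d\}} = \tau_i^d\,(\tau_i^{p^m})^{[l]}$ for $0 \le d < p^m$.

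\item[(C)] There is a ring homomorphism $\delta : \cP \to \cP \otimes_{\cO_X} \cP$ with $\delta(f) = f \otimes 1$ and $\delta(\epsilon(f)) = 1 \otimes \epsilon(f)$, the tensor product being formed so that $\epsilon(f) \otimes 1 = 1 \otimes f$.
The target has a divided power ideal for which $\delta$ and the two inclusions of $\cP$ are divided power morphisms.

\item[(D)] The ring $\cD \subset \cP^\vee$ is locally free on the family $\dd{\un} = \prod \partial_i^{\langle n_i\rangle}$ dual to the $\tau^{\{\un\}}$, and it is filtered by the order $|\un|$.
Its product is given by
$$
\langle QR, x\rangle = \Big\langle Q, \sum x'\,\epsilon(\langle R, x''\rangle)\Big\rangle
\quad \text{if} \quad \delta(x) = \sum x' \otimes x''.
$$
A function $f$ is identified with $f\dd{\underline 0}$, and $\cD$ acts on functions by $\pi(Q)(f) = \langle Q, \epsilon(f)\rangle$.
The $\dd{\un}$ commute with each other, and
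$$
\partial_i^{\langle n\rangle}\partial_i^{\langle n'\rangle} = \frac{c_{n+n'}}{c_nc_{n'}}\,\partial_i^{\langle n+n'\rangle},
\quad \text{where} \quad c_n = \frac{n!}{\lfloor n/p^m\rfloor!}
$$
and the coefficient lies in $\mathbf Z_{(p)}$.
\end{itemize}

The definition of the product gives
\begin{equation}\label{commut}
\langle Qf - fQ, x\rangle = \langle Q, x\,\Delta f\rangle.
\end{equation}
In characteristic $p$ we have $\Delta(f^q) = (\Delta f)^q = p!\,((\Delta f)^{p^m})^{[p]} = 0$, so $\Delta$ vanishes on $\cO_{X'}$.
Hence $\cO_{X'}$ is central in $\cD$, the sheaf $\cP$ is an $\cA$-algebra, and $\pi : \cD \to \cE$ is induced by the transpose of $\cA \to \cP$.
We put $\cK = \ker\pi$ and, locally, $\theta_i = \partial_i^{\langle q\rangle}$.

\begin{prop}\label{kernel}
The map $\pi$ is onto. Locally, the $\theta_i$ are central and generate $\cK$, and $\cK^N$ is free on the $\dd{\ua+q\uk}$ with $\ua < q$ and $|\uk| \ge N$.
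\end{prop}

\textbf{Proof :}
The element $\tau_j\tau^{\{\un\}}$ is a multiple of $\tau^{\{\un + \mathbf 1_j\}}$, and $\tau_i\tau_i^{\{q-1\}} = \tau_i^q/(p-1)! = 0$.
So $\theta_i$ vanishes on $\tau_j\cP$, and commutes with $t_j$ by \eqref{commut}.
It also commutes with $\cO_{X'}$ and with the $\dd{\un}$, hence it is central.

Legendre's formula gives $v_p(c_n) = \sum_{l=1}^m \lfloor n/p^l\rfloor$, so that $v_p(c_{n+q}) = v_p(c_n) + v_p(c_q)$.
Therefore
\begin{equation}\label{unit}
\dd{\un}\,\theta^{\uk} \in \mathbf F_p^\times\,\dd{\un+q\uk}.
\end{equation}

The monomials $\prod(1 \otimes t_i - t_i \otimes 1)^{a_i}$ with $\ua < q$ form a basis of $\cA$, and they map to unit multiples of the $\tau^{\{\ua\}}$.
Thus $\pi$ sends the $\dd{\ua}$ with $\ua < q$ to a basis of $\cE$ and all other $\dd{\un}$ to zero.
The assertions on $\cK$ and $\cK^N$ now follow from \eqref{unit}. $\Box$

\medskip
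Let $\cP_N \subset \cP$ be the orthogonal of $\cK^N$.
Locally, it is free on the finitely many $\tau^{\{\ua+q\uk\}}$ with $\ua < q$ and $|\uk| < N$.
Consequently,
\begin{equation}\label{dual}
\cP = \bigcup_N \cP_N, \qquad \cD/\cK^N = \cP_N^\vee, \qquad \widehat\cD := \varprojlim \cD/\cK^N = \cP^\vee.
\end{equation}

\section{The divided Frobenius}\label{frob}

Let $\widetilde F : \widetilde X \to \widetilde X'$ be a lifting of $F$ over a lifting $\widetilde S$ of $S$.
All three schemes are flat over $\mathbf Z/p^2$, so that $\widetilde X$ and $\widetilde X'$ are smooth over $\widetilde S$.

\begin{dfn}[\cite{GLQ}, Definition 4.4]\label{strong}
The lifting $\widetilde F$ is \emph{strong} if, whenever $f' \in \cO_{\widetilde X'}$ lifts the pull-back to $X'$ of the reduction of $f \in \cO_{\widetilde X}$, one can locally write $\widetilde F^*f' = f^q + pg^{p^m}$ with $g \in \cO_{\widetilde X}$.
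\end{dfn}

From now on, $\widetilde F$ is a strong lifting.
If $M$ is flat over $\mathbf Z/p^2$, multiplication by $p!$ identifies $M/pM$ with $pM$, and we write $\frac1{p!}$ for the inverse.
By (B), this applies to the envelope $\widetilde\cP$ of the diagonal of $\widetilde X/\widetilde S$ and to $\widetilde\cP \otimes_{\cO_{\widetilde X}} \widetilde\cP$.

Since $\Delta$ vanishes on $\cO_{X'}$, we have $\Delta h \in p\widetilde\cP$ for all $h \in \widetilde F^*\cO_{\widetilde X'}$.
For two such sections, the last term in $\Delta(hh') = h\Delta h' + h'\Delta h + \Delta h\,\Delta h'$ is then zero.
So $f' \mapsto \frac1{p!}\Delta(\widetilde F^*f')$ is a derivation with values in $\cP$.
It kills $p\cO_{\widetilde X'}$ and therefore defines an $\cO_{X'}$-linear map
$$
u : \Omega^1_{X'} \longrightarrow \cP.
$$
This is the \emph{divided Frobenius} $\frac1{p!}\widetilde F^*$ of \cite{GLQ}.
Locally, we put $u_j = u(\mathrm dt'_j)$.

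\begin{prop}\label{divfrob}
We have $u_j \in \cJ$ and $\delta(u_j) = u_j \otimes 1 + 1 \otimes u_j$.
Moreover, $\langle\theta_i, u_j\rangle$ is $1$ if $i = j$ and $0$ otherwise.
\end{prop}

\textbf{Proof :}
By (C), $\delta(\Delta h) = \Delta h \otimes 1 + 1 \otimes \Delta h$ for every $h \in \cO_{\widetilde X}$.
Dividing by $p!$ gives the formula for $\delta(u_j)$.

Lift the coordinates and write $\widetilde F^*\widetilde t'_j = y^p + pz$ with $y = \widetilde t_j^{\,p^m}$ and $z = g^{p^m}$.
The section $\Delta y = (\widetilde t_j + \Delta\widetilde t_j)^{p^m} - \widetilde t_j^{\,p^m}$ has divided powers by (A), so that $(\Delta y)^p = p!\,(\Delta y)^{[p]}$.
Expand $\Delta(y^p) = (y + \Delta y)^p - y^p$ and use $p = -p!$ in $\mathbf Z/p^2$.
We get, in $\cP$,
\begin{equation}\label{formula}
u_j = (\Delta y)^{[p]} + \sum_{l=1}^{p-1} \frac{y^{p-l}(\Delta y)^l}{l!\,(p-l)!} - \Delta z,
\end{equation}
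where now $\Delta y = \tau_j^{p^m}$ and $\Delta z = (\Delta g)^{p^m}$.
All terms lie in $\cJ$.
The first one is $\tau_j^{\{q\}}$.
The others come from $\cA$, on which $\theta_i$ vanishes because $\pi(\theta_i) = 0$. $\Box$

\section{The splitting theorem}\label{split}

The following lemma makes no assumption on the size of the ring $D$, or on its structure over its center.

\begin{lem}\label{series}
Let $D$ and $E$ be rings, not necessarily commutative, and $\rho : D \to E[[\xi_1, \ldots, \xi_r]]$ a ring homomorphism.
Assume that its constant term $\pi : D \to E$ is onto, and that $K = \ker\pi$ is generated by central elements $\theta_1, \ldots, \theta_r$ with $\rho(\theta_i) \equiv \xi_i$ modulo $(\xi)^2$.
Then $\rho$ induces an isomorphism $D/K^N \simeq E[[\xi]]/(\xi)^N$ for every $N$.
\end{lem}

\textbf{Proof :}
The elements of $K^N$ are the sums $\sum_{|\uk| = N} Q_{\uk}\theta^{\uk}$, and $\rho$ sends such a sum to $\sum \pi(Q_{\uk})\xi^{\uk}$ modulo $(\xi)^{N+1}$.
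Every homogeneous polynomial of degree $N$ arises in this way.
If the polynomial is zero, then all $Q_{\uk}$ lie in $K$ and the sum lies in $K^{N+1}$.
Hence $K^N/K^{N+1} \simeq (\xi)^N/(\xi)^{N+1}$, and we conclude by induction on $N$. $\Box$

\medskip
Since $u$ takes values in $\cJ$, the universal property of $\Gamma$ (\cite{BO}, Theorem 3.9) extends it to a morphism of $\cA$-algebras
$$
\gamma : \cA \otimes_{\cO_{X'}} \Gamma \longrightarrow \cP, \qquad \omega^{[n]} \longmapsto u(\omega)^{[n]}.
$$
By \eqref{dual}, and because $\cO_X$ is finite locally free over $\cO_{X'}$, its transpose is a map
$$
\rho : \widehat\cD \longrightarrow \Hom_{\cO_{X'}}(\Gamma, \cE) = \cE \otimes_{\cO_{X'}} \widehat\cS = \End_{\widehat\cS}(\cO_X \otimes_{\cO_{X'}} \widehat\cS).
$$
Locally, the target is $\cE[[\xi]]$ and, with $u^{[\uk]} = \prod u_j^{[k_j]}$,
$$
\rho(Q) = \sum_{\uk} \rho_{\uk}(Q)\,\xi^{\uk}, \qquad \rho_{\uk}(Q)(f) = \langle Q, \epsilon(f)\,u^{[\uk]}\rangle.
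$$

\begin{thm}\label{main}
Let $X$ be smooth over a scheme $S$ of characteristic $p$, with a strong lifting of its $(m+1)$-fold relative Frobenius.
Then $\gamma$ is an isomorphism, and $\rho$ is an isomorphism of $\cO_X$-algebras.
\end{thm}

\textbf{Proof :}
We work locally.
Since $u^{[\uk]} \in \cJ$ for $\uk \ne \underline 0$, we have $\rho(f) = f$ for $f \in \cO_X$.
By (C) and Proposition \ref{divfrob},
$$
\delta\big(\epsilon(f)\,u^{[\uk]}\big) = \sum_{\uk' + \uk'' = \uk} u^{[\uk']} \otimes \epsilon(f)\,u^{[\uk'']}.
$$
By the definition of the product, this gives $\rho_{\uk}(QR) = \sum \rho_{\uk'}(Q)\rho_{\uk''}(R)$ for $Q, R \in \cD$.
So $\rho$ is a ring homomorphism on $\cD$, and its constant term is $\pi$.
Since $\theta_i$ commutes with functions, \eqref{commut} and Proposition \ref{divfrob} give
$$
\rho(\theta_i) = \sum_{\uk} \langle\theta_i, u^{[\uk]}\rangle\,\xi^{\uk} \equiv \xi_i \mod (\xi)^2.
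$$
By Proposition \ref{kernel}, Lemma \ref{series} applies, and we obtain ring isomorphisms
\begin{equation}\label{finite}
\cD/\cK^N \simeq \cE[[\xi]]/(\xi)^N.
\end{equation}
The inclusion $\rho(\cK^N) \subset (\xi)^N$ says that $\gamma$ maps $\cA \otimes \Gamma_{<N}$ into $\cP_N$.
This is a map between free $\cO_X$-modules of finite rank whose transpose is \eqref{finite}, so it is bijective.
Take the union over $N$ to get $\gamma$, and the inverse limit to get $\rho$. $\Box$

\medskip
It remains to express the target of $\rho$ in terms of the center $\cZ$ of $\cD$ and the centralizer $\ZO$ of $\cO_X$.
We complete these rings along their intersections with $\cK$.

\begin{cor}\label{center}
The local rule $\xi_i \mapsto \theta_i$ defines global isomorphisms $\cS \simeq \cZ$ and $\cO_X \otimes_{\cO_{X'}} \cS \simeq \ZO$, which match the augmentation ideals with the intersections with $\cK$.
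Through them, $\rho$ becomes an isomorphism of $\cO_X$-algebras
$$
\widehat\cD \simeq \End_{\widehat\cZ}(\widehat\ZO).
$$
Moreover, $\rho$ restricts to isomorphisms $\widehat\cZ \simeq \widehat\cS$ and $\widehat\ZO \simeq \cO_X \otimes_{\cO_{X'}} \widehat\cS$.
\end{cor}

\textbf{Proof :}
Let $(\cC, \cR)$ be either $(\cZ, \cO_{X'})$ or $(\ZO, \cO_X)$.
Locally, $\cC$ contains $\cR[\theta]$, which is a polynomial ring by \eqref{unit} and meets $\cK$ in $(\theta)$.
The center of $\cE$ is $\cO_{X'}$, and $\cO_X$ is its own centralizer in $\cE$.
So $\rho(\cC) \subset \cR[[\xi]]$ by the theorem, and Lemma \ref{series} applies to $\rho : \cR[\theta] \to \cR[[\xi]]$.
Given $Q \in \cC$ and $N$, we can therefore find $R \in \cR[\theta]$ of degree less than $N$ with $\rho(Q - R) \in (\xi)^N$, that is, $Q - R \in \cK^N$.
For large $N$, neither $Q$ nor $R$ involves a basis element of $\cK^N$, and then $Q = R$.
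Hence $\cC = \cR[\theta]$, and $\rho$ identifies $\widehat\cC$ with $\cR[[\xi]]$.

It follows that $\bigoplus \cO_{X'}\theta_i$ is the sheaf of operators of order at most $q$ in $\cZ \cap \cK$.
The linear term of $\rho$ maps this sheaf isomorphically onto $\cT_{X'}$ and sends $\theta_i$ to $\xi_i$.
Both the sheaf and the map are globally defined, so the rule $\xi_i \mapsto \theta_i$ does not depend on the coordinates. $\Box$

\medskip
The isomorphism $\cS \simeq \cZ$ is the \emph{$p^m$-curvature} map of \cite{GLQ}, which is given by the same local rule.
Thus Theorem \ref{main} and Corollary \ref{center} together contain Theorem 4.13 of \cite{GLQ}.

\medskip
\textbf{Warning} : The $p^m$-curvature and $\rho$ give two identifications of $\widehat\cZ$ with $\widehat\cS$.
They agree to first order, but differ in general (Proposition \ref{etale}).
Thus $\rho$ is only semilinear over $\widehat\cZ$, with respect to an automorphism of this ring.

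\section{Higgs modules}\label{higgs}

A \emph{Higgs module} on $X'$ is the same thing as an $\cS$-module.
It is \emph{quasi-nilpotent} if each local section is locally killed by a power of the augmentation ideal.
Quasi-nilpotent $\cD$-modules are defined in the same way with the ideal $\cK$.
In both cases the action extends canonically to the completed ring.
Put $\cM = \cO_X \otimes_{\cO_{X'}} \widehat\cS$ and define
$$
\Phi : \widehat\cD \longrightarrow \cM, \qquad Q \longmapsto \rho(Q)(1).
$$
Once $\cM$ is identified with $\widehat\ZO$ by the $p^m$-curvature, this is the Frobenius of $\widehat\cD$ in the sense of \cite{GLQ}.

\begin{thm}\label{simpson}
The functor $\cF \mapsto F^*\cF$, with $\widehat\cD$ acting through $\rho$, is an equivalence from $\widehat\cS$-modules to $\widehat\cD$-modules.
A quasi-inverse sends $\cG$ to its subsheaf of sections killed by $\ker\Phi$, with $\widehat\cS$ acting through $\rho^{-1}$.
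These functors restrict to an equivalence between quasi-nilpotent Higgs modules on $X'$ and quasi-nilpotent $\cD$-modules.
\end{thm}

\textbf{Proof :}
The $\widehat\cS$-module $\cM$ is locally free of finite positive rank, and $\widehat\cD \simeq \End_{\widehat\cS}(\cM)$.
By Morita equivalence, $\cF \mapsto \cM \otimes_{\widehat\cS} \cF = F^*\cF$ and $\cG \mapsto \Hom_{\widehat\cD}(\cM, \cG)$ are quasi-inverse.
Since $1$ is locally part of a basis of $\cM$, we have $\cM \simeq \widehat\cD/\ker\Phi$, which gives the description of the second functor.
Finally, by \eqref{finite}, the kernel of $\widehat\cD \to \cD/\cK^N$ kills a local section $\sum_{\ua < q} t^{\ua} \otimes s_{\ua}$ of $F^*\cF$ if and only if $(\xi)^N$ kills all the $s_{\ua}$. $\Box$

\medskip
By Corollary \ref{center}, the restriction $\sigma$ of $\Phi$ to $\widehat\ZO$ is bijective.
So $\widetilde\Phi = \sigma^{-1}\Phi$ is a projector of $\widehat\cD$ with the same kernel as $\Phi$.
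The quasi-inverse may therefore be written as a sheaf of Frobenius invariants,
$$
\cG \longmapsto \{s \in \cG : Qs = \widetilde\Phi(Q)s \text{ for all } Q \in \widehat\cD\}.
$$

\textbf{Warning} : The invariants in Proposition 5.7 and Theorem 5.8 of the arXiv version of \cite{GLQ} must be taken in this sense, with the normalized map $\widetilde\Phi$ of section 6.1 there.
Indeed, for $m = 0$ and the lifting $t \mapsto t^p$ on $\mathbf G_{\mathrm m}$, Proposition \ref{etale} gives $\Phi(\theta) = \theta - t^{p(p-1)}\theta^p$.
Sections invariant under $\Phi$ itself are then killed by $\theta^p$, and cannot generate $\cD/\cK^{p+1}$.

\section{Complements}\label{comp}

\subsection{Weakening the hypothesis}

Strongness was used only to control the term $\Delta z$ in \eqref{formula}.
All our results therefore hold, with the same proofs, if $X$ is covered by coordinate charts on which $\widetilde F^*\widetilde t'_j = \widetilde t_j^{\,q} + pz_j$, where $z_j$ reduces to an $\cO_S$-linear combination of $p^m$-th powers.

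This makes a difference over an imperfect base.
Taking $f = 0$ and $f' \in p\cO_{\widetilde S}$ in Definition \ref{strong} shows that every section of $\cO_S$ must locally become a $p^m$-th power on $X$.
For $m > 0$, the lifting $t \mapsto t^q$ on the affine line over an imperfect field is thus not strong, although it satisfies the weaker condition.

\subsection{An \'etale splitting}

Section 6.3 of the arXiv version of \cite{GLQ} suggests, without checking it for $m > 0$, that $\rho$ splits $\cD$ itself over an \'etale covering of the cotangent bundle.
This is indeed the case.
The proof needs the higher terms of $\rho(\theta_i)$, which we have avoided so far; the formula for them is Proposition 4.11 of \cite{GLQ}.

\begin{prop}\label{etale}
The map $\rho$ sends $\cD$ into $\cE \otimes_{\cO_{X'}} \cS$ and $\cZ$ into $\cS$.
Locally,
$$
\rho(\theta_i) = \xi_i + \lambda_i^p, \qquad \text{where} \quad \lambda_i = \sum_j \langle\partial_i^{\langle p^m\rangle}, u_j\rangle\,\xi_j.
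$$
The resulting morphism $\alpha : \mathrm{Spec}\,\cS \to \mathrm{Spec}\,\cZ$ is \'etale and surjective, and
$$
\cD \otimes_{\cZ, \rho} \cS \simeq \End_{\cS}(\cO_X \otimes_{\cO_{X'}} \cS).
$$
\end{prop}

\textbf{Proof :}
Put $x_l = \tau_l^{p^m}$.
Since $\Delta g$ lies in the ideal generated by the $\tau_l$, formula \eqref{formula} has the shape $u_j = x_j^{[p]} + \sum_l b_{jl}x_l$ with $b_{jl} \in \cP$.
With $\mu_l = \sum_j b_{jl}\xi_j$, the addition formula for divided powers gives
$$
\sum_{\uk} u^{[\uk]}\xi^{\uk} = \prod_{l=1}^r\ \sum_{n, n' \ge 0} (x_l^{[p]})^{[n]}\,x_l^{[n']}\,\xi_l^n\,\mu_l^{n'},
$$
and $(x_l^{[p]})^{[n]}x_l^{[n']}$ is an integer multiple of $\tau_l^{\{qn + p^mn'\}}$.
So $u^{[\uk]}$ involves only the $\tau^{\{\un\}}$ with $|\un| \ge p^m|\uk|$, and $\rho(Q)$ is a polynomial for $Q \in \cD$.
If $Q$ is central, this polynomial lies in $\cS$ by Corollary \ref{center}.

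Now pair the product with $\theta_i$.
Since $\theta_i$ vanishes on every $\tau_j\cP$ and $\mu_l$ has coefficients in $\cP$, we first check that we may take the $b_{jl}$ in the image of $\cA$: this is clear from \eqref{formula}, because $\Delta g$ is an $\cA$-linear combination of the $\tau_l$.
Each $b_{jl}$ is then congruent to its constant term modulo the $\tau_j$, so we may replace $\mu_l$ by $\lambda_l$.
The only contributions come from $(n, n') = (1, 0)$ or $(0, p)$ in the $i$-th factor and $(0, 0)$ in the others.
This gives $\xi_i + \lambda_i^p$.

Thus $\alpha$ is an additive endomorphism of the cotangent bundle of $X'$ whose Jacobian matrix is the identity.
It is therefore \'etale.
On each geometric fiber its image is an open subgroup of a connected group, so it is surjective.

Finally, $\cD \otimes_{\cZ} \cS$ and $\cE \otimes_{\cO_{X'}} \cS$ are locally free over $\cO_X[\xi]$, on the $\dd{\ua}$ and on the $\pi(\dd{\ub})$ respectively, with $\ua, \ub < q$.
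In these bases, the matrix of $\rho$ has entries
$$
\sum_{\uk} \langle\dd{\ua}, \tau^{\{\ub\}}u^{[\uk]}\rangle\,\xi^{\uk}.
$$
Such an entry is zero unless $\ub \le \ua$, and it is $1$ if $\ub = \ua$.
The matrix is therefore invertible. $\Box$

\end{document}
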